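# A short proof of the Guerra–de Moura theorem on optimal reinsurance of dependent risks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerra and de Moura studied an insurer who reinsures several dependent risks separately and maximizes expected utility. They showed that an optimal randomized strategy exists, satisfies first-order conditions, and is non-random under a convexity assumption. We give a short, self-contained proof of all three assertions. A single one-parameter variation yields the first-order conditions, and non-randomness follows from them in one line. The original regularity assumptions on the marginal laws are not needed. We also show that a conditional independence property, used in the original proofs but omitted from two statements, cannot be dropped.

## 1. The theorem

### Setting

Let $X=(X_1,\dots,X_n)$ be a nonnegative random vector with law $\mu$ and marginals $\mu_i$. Put $T=\{(x,z):0\le z\le x\}$. Let $\mathcal K$ be the set of laws $\nu$ of $((X_i,Z_i))_{i\le n}$ on $T^n$ with $X\sim\mu$, equipped with the weak topology. Here $Z_i$ is the ceded part of risk $i$.

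Call risk $i$ *separate* under $\nu$ if, given $X_i$, the variable $Z_i$ is independent of $(X_j,Z_j)_{j\ne i}$. Call it *deterministic* if $Z_i$ is a.s. a measurable function of $X_i$. A deterministic risk is separate.

Let $\mathcal H\subset\mathcal K$ be the set of laws under which all risks are separate, and let $\overline{\mathcal H}$ be its closure. Conditioning successively on $X,Z_1,Z_2,\dots$ shows that $\mathcal H$ consists of the laws
$$\nu(dx,dz)=\mu(dx)\,\kappa_1(x_1,dz_1)\cdots\kappa_n(x_n,dz_n),\tag{1}$$
where $\kappa_i$ is the conditional law of $Z_i$ given $X_i$.

Put
$$D_k=\{u\in(0,\infty)^k: u_1<u_2^{1/2}<\dots<u_k^{1/k}\},\qquad M_k=D_k\cup\{(a,a^2,\dots,a^k):a\ge0\}.$$
By Jensen's inequality, the vector of the first $k$ moments of a nonnegative variable lies in $M_k$. It lies in the open set $D_k$ if the variable is not constant.

Fix continuous functions $\Psi_i:M_{k_i}\to[0,\infty)$ and a concave nondecreasing, hence continuous, function $U:(-\infty,c]\to\mathbb R$. The premiums, net profit and expected utility under $\nu$ are
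$$P_i=\Psi_i(\mathbb EZ_i,\dots,\mathbb EZ_i^{k_i}),\qquad L=c-\sum_i(P_i+X_i-Z_i),\qquad \rho(\nu)=\mathbb E\,U(L).$$
They are defined whenever these moments are finite, and $\rho=-\infty$ is allowed. A law is *optimal* if it maximizes $\rho$ among the laws in $\overline{\mathcal H}$ for which $\rho$ is defined.

### Notation for the optimality conditions

In parts (b)–(d) below, $\nu$ is optimal with $\rho(\nu)>-\infty$, the index $i$ is fixed, $\Psi_i$ is $C^1$ on $D_{k_i}$, and $U$ is differentiable on $(-\infty,c)$. Set $U'(c)=U'(c-)$. Then $U'$ is continuous, nonnegative and nonincreasing. We use the two conditions of [4]:

* **(A1)** $Z_i$ is not a.s. constant, or $\nabla\Psi_i$ extends continuously to $M_{k_i}$.
* **(A2)** $\mathbb E\,U(L-\delta)>-\infty$ for some $\delta>0$.

Let $u$ be the moment vector of $Z_i$, and put $m=\mathbb E\,U'(L)\in[0,\infty]$. Under (A1), put
$$p(z)=\sum_{j=1}^{k_i}\partial_j\Psi_i(u)\,z^j .$$
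The variable $S=L+X_i-Z_i\le c$ is a function of $(X_j,Z_j)_{j\neq i}$. Let $Q(x,ds)$ be its conditional law given $X_i=x$, and put
$$\Lambda(x,z)=\int U'(s-x+z)\,Q(x,ds)\in[0,\infty],\qquad (x,z)\in T.$$
Write $\lfloor\Lambda\rfloor$ and $\lceil\Lambda\rceil$ for the lower and upper semicontinuous envelopes of $\Lambda$ on $T$. If risk $i$ is separate, then $Q(X_i,\cdot)$ is also the conditional law of $S$ given $(X_i,Z_i)$, so
$$\mathbb E[U'(L)\mid X_i,Z_i]=\Lambda(X_i,Z_i).\tag{2}$$

### Statement

**Theorem 1.**

**(a) Existence.** The set $\overline{\mathcal H}$ is compact. If $\mathbb EX_i^{k_i}<\infty$ for all $i$, then $\rho$ is upper semicontinuous on $\overline{\mathcal H}$, and an optimal law exists. Moreover, $\overline{\mathcal H}=\mathcal H$ if
$$\mu\ll\mu_1\otimes\dots\otimes\mu_n.\tag{AC}$$

**(b) Optimality conditions.** Under (A1) and (A2), we have $m<\infty$ and, almost surely,
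$$\mathbb E[U'(L)\mid X_i,Z_i]\ \begin{cases}\le m\,p'(Z_i)&\text{on }\{Z_i<X_i\},\\ \ge m\,p'(Z_i)&\text{on }\{Z_i>0\}.\end{cases}$$

**(c) Non-randomness.** Assume (A2) and let risk $i$ be separate. If $U$ and $-mp$ are concave (the latter on $[0,\infty)$), at least one of them strictly, then risk $i$ is deterministic.

**(d) Conditions at every point of the support.** Assume (A1), and let $(x,z)$ lie in the support of the law of $(X_i,Z_i)$.

1. If risk $i$ is separate, $z<x$ and (A2) holds, then $\lfloor\Lambda\rfloor(x,z)\le m\,p'(z)$.
2. If risk $i$ is separate, $z>0$, and either (A2) holds or $p'(z)>0$, then $\lceil\Lambda\rceil(x,z)\ge m\,p'(z)$.
3. If $z<x$ and $p'(z)<0$, then $U(L)=U(c)$ a.s.

Part (c) needs no assumption (A1): if (A1) fails, $Z_i$ is constant and so already deterministic.

### Relation to the original statements

Theorem 1 covers the main result of each of Sections 3, 4 and 5 of [4]. All references are to the arXiv text.

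| Result in [4] | Here | Hypothesis removed |
|---|---|---|
| Proposition 3.2 and Theorem 3.7 | (a) | none |
| Theorem 4.4, all four statements | (d) | none |
| Theorem 4.8 (deterministic $Z_i$) | (b) with (2) | $\mu_i$ absolutely continuous away from $0$ |
| Theorem 5.1 | (c) | $\mu_i$ atomless away from $0$ |

One correction is necessary. Theorems 4.4 and 5.1 of [4] are printed for every optimal $\nu\in\overline{\mathcal H}$, but their proofs use that risk $i$ is separate. This holds automatically for every $\nu\in\mathcal H$, and so for every optimal law under (AC). Without it, both printed theorems are false: Example 1 below violates (c), (d1) and (d2). We assume separateness in these three statements only. Part (b) is the form of the optimality conditions that is valid on all of $\overline{\mathcal H}$.

### Previous work and what is new

The only earlier proof of these results that I know is the one in [4].

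* It proves closedness of $\mathcal H$ through a product version of the portmanteau theorem and a discretization of the density.
* It obtains Theorem 4.4 by moving mass in a shrinking cylinder, using two-parameter expansions of the moments and premiums.
* It obtains Theorem 4.8 from a second variation, at Lebesgue points.
* It obtains Theorem 5.1 from a third variation, which moves two cylinders with matched masses in opposite directions.

Acciaio, Albrecher and García Flores [1], extending Guerra and Centeno [5], and more recently Shyamalkumar and Wang [9], allow each $Z_i$ to depend on all the risks. That is a different optimization problem, without constraint (1). Constraint (1) does appear in team theory [8, 10], but there the criterion is linear in $\nu$, whereas $\rho$ is not.

**The simplification** is that one lemma (Lemma 2) replaces all three variations of [4]. We shift $Z_i$ by a fixed continuous function times a small parameter. Continuity makes it immediate that the shift preserves $\overline{\mathcal H}$, and only one limit is taken. The resulting conditions hold almost surely, without envelopes, so (c) follows by monotonicity. Likewise, one approximation lemma gives both closedness and continuity of the premiums in (a).

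The ingredients are classical. The use of (AC) follows Milgrom and Weber [6] and Balder [2], and Lemma 1 is a standard fact about stable convergence. For (a), I claim brevity rather than a new idea. Variations along straight lines are used by Radner [7] for teams, by Deprez and Gerber [3] for premium principles, and in [9] for a variance criterion.

Sections 2–4 contain the whole proof and use only textbook measure theory. Section 5 is not needed for it. It contains two counterexamples and a further result that I have not found in the literature: for the usual premium principles, a deterministic optimum exists under every dependence structure.

## 2. Existence

**Lemma 1.** Let $\nu_r\to\nu$ weakly on $T^n$, where all these laws have the same $X$-marginal $\lambda$. If $a\in L^1(\lambda)$ and $g$ is bounded and continuous on $T^n$, then $\int a(x)g\,d\nu_r\to\int a(x)g\,d\nu$.

*Proof.* This is clear when $a$ is bounded and continuous. Such functions are dense in $L^1(\lambda)$, and replacing $a$ by $a'$ changes each integral by at most $\|g\|_\infty\|a-a'\|_{L^1(\lambda)}$. ∎

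**Proof of (a).** Every law in $\mathcal K$ gives mass $\mu([0,R]^n)$ to the compact set $\{\max_i x_i\le R\}\subset T^n$. So $\mathcal K$ is tight. It is also closed, so Prokhorov's theorem makes $\mathcal K$ and $\overline{\mathcal H}$ compact.

Assume the moment condition, and let $\nu_r\to\nu$ in $\mathcal K$. Lemma 1 with $a=1+x_i^j$ and $g=z_i^j/(1+x_i^j)$, for $j\le k_i$, shows that the moments converge. Hence the premiums converge, and $L$ converges in distribution. Since $U$ is continuous and bounded above, the portmanteau theorem gives $\limsup\rho(\nu_r)\le\rho(\nu)$. Thus $\rho$ attains its maximum on $\overline{\mathcal H}$.

Finally, suppose $\mu=\alpha\lambda$, where $\lambda=\mu_1\otimes\dots\otimes\mu_n$. For $\nu\in\mathcal K$, let $\nu^\otimes$ be the product of the laws of the $n$ pairs $(X_i,Z_i)$. Its $X$-marginal is $\lambda$, and (1) says
$$\nu\in\mathcal H\iff\nu=\alpha(x)\,\nu^\otimes .$$
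If $\nu_r\to\nu$, then $\nu_r^\otimes\to\nu^\otimes$, because characteristic functions multiply. By Lemma 1 with $a=\alpha$, the identity $\nu_r=\alpha\nu_r^\otimes$ passes to the limit. So $\mathcal H$ is closed. ∎

## 3. One variation

We first record a mean value formula. Let $u\ne v$ be the moment vectors of two laws on $[0,\infty)$. A point strictly between them is the moment vector of a proper mixture of the two laws. This mixture is not a point mass, so the point lies in $D_{k_i}$. Therefore
$$\Psi_i(v)-\Psi_i(u)=\nabla\Psi_i(\tilde u)\cdot(v-u)\quad\text{for some $\tilde u\in D_{k_i}$ between $u$ and $v$.}\tag{3}$$

Call $h:T\to\mathbb R$ a *shift* if it is bounded and continuous and $0\le z+h(x,z)\le x$ on $T$. Every continuous $w:T\to[0,1]$ gives two shifts,
$$h_w^+=w\cdot\min(1,x-z),\qquad h_w^-=-w\cdot\min(1,z).$$
We also write $h$ for the random variable $h(X_i,Z_i)$.

**Lemma 2.** Let $\nu$ be optimal as in Section 1, and assume (A1). Let $h$ be a shift, and put $Y=h-\mathbb E[p'(Z_i)h]$. If $U'(L-\varepsilon)\mathbf 1_{\{Y<\varepsilon\}}$ is integrable for some $\varepsilon>0$, then
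$$\mathbb E[U'(L)\,Y]\le0 .$$

*Proof.* For $0<t\le1$, replace $Z_i$ by $Z_i+th$. This operation preserves $\mathcal H$, because it changes only the kernel $\kappa_i$ in (1). It is induced by a continuous map of $T^n$, so it also preserves $\overline{\mathcal H}$. The moments stay finite because $h$ is bounded. Hence the new profit $L_t$ satisfies $\mathbb E\,U(L_t)\le\mathbb E\,U(L)$.

We have $\mathbb E(Z_i+th)^j=\mathbb EZ_i^j+tj\,\mathbb E[Z_i^{j-1}h]+O(t^2)$. By (3) and (A1), the premium therefore changes by $t\,\mathbb E[p'(Z_i)h]+o(t)$. So, as $t\downarrow0$, the variable $Y_t=(L_t-L)/t$ converges uniformly to the bounded variable $Y$. By the mean value theorem, for some $\xi_t$ between $L$ and $L_t$,
$$\frac{U(L_t)-U(L)}{t}=U'(\xi_t)\,Y_t\longrightarrow U'(L)\,Y .$$

For small $t$ we have $\xi_t\ge L-\varepsilon$ everywhere, and $Y_t\ge0$ on $\{Y\ge\varepsilon\}$. The quotients are then bounded below by $-C\,U'(L-\varepsilon)\mathbf 1_{\{Y<\varepsilon\}}$ for a constant $C$. Their expectations are nonpositive, so Fatou's lemma gives the claim. ∎

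## 4. Optimality conditions and non-randomness

**Proof of (b).** Take $\varepsilon=\delta/2$. Concavity and monotonicity give
$$0\le\varepsilon\,U'(L-\varepsilon)\le U(L-\varepsilon)-U(L-\delta)\le U(c)-U(L-\delta).$$
So $U'(L-\varepsilon)$ is integrable, $m<\infty$, and Lemma 2 applies to every shift. It says that $\mathbb E[\Gamma h]\le0$, where
$$\Gamma=\mathbb E[U'(L)\mid X_i,Z_i]-m\,p'(Z_i)$$
is an integrable function of $(X_i,Z_i)$.

A finite signed measure on $T$ is nonpositive if its integral against every continuous $w:T\to[0,1]$ is nonpositive. Taking $h=h_w^+$ and $h=h_w^-$ therefore gives
$$\Gamma\min(1,X_i-Z_i)\le0\le\Gamma\min(1,Z_i)\quad\text{a.s.}$$
This is (b). ∎

**Proof of (c).** We may assume (A1). By (b) and (2), the pair $(X_i,Z_i)$ lies a.s. in
$$A=\{(x,z)\in T:\ \Lambda(x,z)\le mp'(z)\text{ if }z<x,\ \ \Lambda(x,z)\ge mp'(z)\text{ if }z>0\}.$$
Suppose $(x,z),(x,z')\in A$ with $z<z'$. Then $z<x$ and $z'>0$. Since $mp'$ is nondecreasing and $U'$ is nonincreasing,
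$$\Lambda(x,z)\le mp'(z)\le mp'(z')\le\Lambda(x,z')\le\Lambda(x,z).$$
All terms are finite. Strict concavity of $-mp$ or of $U$ makes the second or the last inequality strict, which is impossible.

Thus $A$ has at most one point above each $x$. The conditional law of $Z_i$ given $X_i$ is therefore a.s. a point mass, and $Z_i=\mathbb E[Z_i\mid X_i]$. ∎

**Proof of (d).** *Statements 1 and 2 under (A2).* The set $A$ has full measure, so $(x,z)$ is a limit of points of $A$. The conditions $z<x$ and $z>0$ are open, and $p'$ is continuous. Passing to the limit in the inequalities defining $A$ gives both statements.

*Statement 3.* Take $h=h_w^+$, where $w(x,z)=1$ and $w$ is supported where $p'<0$. Since $(x,z)$ is in the support of the law, $b=-\mathbb E[p'(Z_i)h]>0$. Then $Y=h+b\ge b$, so Lemma 2 applies with $\varepsilon=b$ and gives $U'(L)=0$ a.s. Hence $U'$ vanishes on $[L,c]$, and $U(L)=U(c)$.

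*Statement 2 when $p'(z)>0$.* Suppose it fails. Then there are a finite $m_0<m$ and a bounded neighbourhood $N$ of $(x,z)$ in $T$ on which $p'>0$ and $\Lambda\le m_0p'$.

Take $h=h_w^-$ with $w(x,z)=1$. Since $z>0$, we can choose the support of $w$ so small that its translate by $(0,-\varepsilon)$ lies in $N$ for all small $\varepsilon\ge0$. Then $b=\mathbb E[p'(Z_i)|h|]>0$ and $Y=b-|h|$.

For small $\varepsilon\in(0,b)$ we have $\{Y<\varepsilon\}\subset\{h\ne0\}$. Since risk $i$ is separate and $\Lambda$ is bounded on $N$,
$$\mathbb E[U'(L-\varepsilon)\mathbf 1_{\{h\ne0\}}]=\mathbb E[\Lambda(X_i,Z_i-\varepsilon)\mathbf 1_{\{h\neq0\}}]<\infty .$$
Lemma 2 and (2) now give $mb\le\mathbb E[\Lambda(X_i,Z_i)|h|]\le m_0b$, a contradiction. ∎

This completes the proof of Theorem 1.

## 5. When (AC) fails

### Deterministic optima for the usual premiums

**Theorem 2.** Suppose that, for every $i$, $\mathbb EX_i^{k_i}<\infty$ and $\Psi_i$ is $C^1$ on $D_{k_i}$ with $\partial_j\Psi_i\ge0$ for all $j\ge2$. Then, for any dependence structure and any concave nondecreasing $U$, there is an optimal law under which all risks are deterministic.

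This covers the expected value, variance and standard deviation principles. It requires neither (AC), nor (A2), nor differentiability of $U$. Replacing $Z$ by $\mathbb E[Z\mid X]$ is a familiar device (see, for example, [9]). The point here is that, on $\overline{\mathcal H}$, it produces separate treaties.

*Proof.* Let $f(X)$ be bounded and measurable, and put $a(X)=f(X)-\mathbb E[f(X)\mid X_i]$. By (1), $\mathbb E[a(X)Z_i]=0$ under every law in $\mathcal H$. Lemma 1, applied to $(1+x_i)a(x)$ and $z_i/(1+x_i)$, extends this identity to $\overline{\mathcal H}$. Since $f$ is arbitrary, every law in $\overline{\mathcal H}$ satisfies
$$\bar Z_i:=\mathbb E[Z_i\mid X]=\mathbb E[Z_i\mid X_i]\in[0,X_i].$$

Take an optimal law, which exists by Theorem 1(a), and replace every $Z_i$ by $\bar Z_i$. The means are unchanged and the higher moments do not increase. By (3), no premium increases. The new profit therefore satisfies $\bar L\ge\mathbb E[L\mid X]$, and Jensen's inequality gives $\mathbb E\,U(\bar L)\ge\mathbb E\,U(L)$. ∎

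### Two counterexamples

It is known that weak limits can destroy conditional independence ([4, Example 3.4], [10]). The examples below show that this affects optimal laws. In both, $n=2$, $c=0$ and $U(y)=-y^2$ on $(-\infty,0]$, so that $-\rho=(\mathbb EL)^2+\operatorname{Var}L$.

**Example 1: separateness is needed in (c), (d1) and (d2).** Let $X_1$ be uniform on $[2,3]$ and $X_2=5-X_1$. Let $s_i$ be the standard deviation of $Z_i$, and take
$$P_1=\mathbb EZ_1+s_1^2,\qquad P_2=\mathbb EZ_2+(s_2^2-1)^2 .$$
Since $\operatorname{Var}(Z_1+Z_2)\ge(s_1-s_2)^2$, every $\nu\in\mathcal K$ satisfies
$$-\rho(\nu)\ge F(s_1,s_2):=\bigl(5+s_1^2+(s_2^2-1)^2\bigr)^2+(s_1-s_2)^2 .$$
Truncating both arguments at $1$ does not increase $F$. So $F$ attains its minimum over $[0,\infty)^2$ at some $(\sigma_1,\sigma_2)\in[0,1]^2$. We have $\sigma_1>0$, because $F(0,0)=36>26=F(0,1)$ and $\partial_1F(0,s)=-2s<0$ for $s>0$.

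Let $B$ be a fair sign independent of $X$, and put
$$Z_1=1+\sigma_1B,\qquad Z_2=1-\sigma_2B .$$
The resulting law $\nu$ has $-\rho(\nu)=\min F$. Replace $B$ by $(-1)^{\lfloor2^rX_1\rfloor}$, which is a function of $X_1$ and also of $X_2$. This gives laws in $\mathcal H$ that converge to $\nu$ as $r\to\infty$. Hence $\nu\in\overline{\mathcal H}$, and $\nu$ is optimal.

For $i=1$, conditions (A1) and (A2) hold, $\mu_1$ has a density, $m>0$, and $p(z)=z^2-z$. Both $U$ and $-mp$ are strictly concave. Yet $Z_1$ is not a function of $X_1$. Moreover, $\Lambda(x,z)=m+2-2z$, so
$$\Lambda(x,z)-mp'(z)=2(1+m)(1-z).$$
This is positive at the support points $(x,1-\sigma_1)$ and negative at the support points $(x,1+\sigma_1)$. So the conclusions of (c), (d1) and (d2) all fail.

**Example 2: without (AC), the maximum need not be attained in $\mathcal H$.** Let $V$ be uniform on $[0,1)$, let $B$ be an independent fair bit, and let $\theta$ be irrational. Put
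$$X_1=1+V,\qquad X_2=1+\bigl((V+B\theta)\bmod1\bigr),$$
$$P_1=\mathbb EZ_1+\bigl(\operatorname{Var}Z_1-\tfrac5{24}\bigr)^2,\qquad P_2=\mathbb EZ_2 .$$
With $R_i=X_i-Z_i$, we have
$$-\rho=\Bigl(3+\bigl(\operatorname{Var}Z_1-\tfrac5{24}\bigr)^2\Bigr)^2+\operatorname{Var}(R_1+R_2)\ge9 .$$
For an integer $r\ge1$, take $R_1=\cos^2(\pi rX_1)$ and $R_2=\sin^2(\pi rX_2)$. Then $\operatorname{Var}Z_1=\frac1{12}+\frac18=\frac5{24}$. Along a sequence with $r\theta\to0\pmod 1$, we have $R_1+R_2\to1$ uniformly. Thus $\sup_{\mathcal H}\rho=-9$.

Suppose a law in $\mathcal H$ attains this value. Then $\operatorname{Var}Z_1=\frac5{24}$ and $R_1+R_2$ is constant. Given $X$, the variables $R_1$ and $R_2$ are independent, so both conditional variances vanish. By (1), $R_i=f_i(X_i)$ for some bounded measurable $f_i$.

Comparing the cases $B=0$ and $B=1$ shows that $v\mapsto f_2(1+v)$ is a.e. invariant under rotation by $\theta$. Its Fourier coefficients of nonzero index therefore vanish, so $R_2$ is constant. Then $R_1$ is constant too, and $\operatorname{Var}Z_1=\frac1{12}$, a contradiction.
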